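\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[A short proof of the sharp covering theorem]{A short proof of the sharp covering theorem for Euclidean balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Covering lemmas, bounded overlap, Solyanik estimates}

\begin{document}
\begin{abstract}
Mukherjee recently showed that a finite union of balls in $\mathbb{R}^n$ is covered by the $(1+\delta)$-dilates of a subfamily of multiplicity $O_n(\delta^{-(n-1)/2})$, as Han and Lu had conjectured. We give a short proof with no case analysis and no comparison of radii. The balls containing a given point are shrunk until their boundaries pass through it, and their sizes then cancel in a product of two inequalities. We also derive the sharp Solyanik upper bound for balls directly from a packing of ellipsoids, without the covering theorem.
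\end{abstract}

\maketitle

\section{Introduction}

We work in $\mathbb{R}^n$ with $n\ge2$. A ball $B=B(c,r)$ is always open with $r>0$, and $kB$ stands for $B(c,kr)$. We write $\sigma=(n-1)/2$ and $\rho=1/(\sigma+1)=2/(n+1)$, and use $c_n$, $C_n$, $A_n$ for positive dimensional constants.

Given finitely many balls, one would like to cover their union by the $(1+\delta)$-dilates of a subfamily whose members overlap as little as possible. Chanillo and Muckenhoupt \cite[Lemma~3]{CM} achieved multiplicity $4^n\delta^{-n}$, and Lu \cite[Lemma~C]{Lu} lowered this to $C_n\delta^{-n+1/4}\log(1/\delta)$. Han and Lu \cite[Theorem~1.5 and Conjecture~1.6]{HL} reached $C_n\delta^{-n/2}\log(1/\delta)$ and predicted that the true order is $\delta^{-\sigma}$. Mukherjee \cite[Theorem~A]{Mu} confirmed their prediction, and our purpose is to give a simpler proof of his result.

\begin{maintheorem}[Mukherjee]\label{thm:covering}
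Given balls $B_1,\ldots,B_N$ in $\mathbb{R}^n$ and $0<\delta<1/2$, there is a set $I\subset\{1,\ldots,N\}$ for which
\begin{equation}\label{eq:covering}
\bigcup_{i=1}^NB_i\subset\bigcup_{i\in I}(1+\delta)B_i
\end{equation}
and
\begin{equation}\label{eq:multiplicity}
\sum_{i\in I}\mathbf{1}_{B_i}(x)\le A_n\delta^{-\sigma}\qquad(x\in\mathbb{R}^n).
\end{equation}
No smaller exponent can replace $\sigma$, even if all the radii agree.
\end{maintheorem}

We keep the outline of \cite{Mu}. Each selected ball comes with a point lying outside the other selected balls, and the balls containing a fixed point are counted by showing that certain angle bisectors are separated on $S^{n-1}$ by a multiple of $\sqrt\delta$. The selection, the bisectors, and the internally tangent balls that define them are taken from that paper. The difficulty lies in the separation. In \cite[Lemmas~2.2 and~2.3]{Mu} it is obtained from a trigonometric lemma and the maximization of a quadratic over a polygon of variable shape, which requires seven cases.

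Two changes remove this maximization. First, we dilate in two stages, once before the selection and once during it. The common point then lies well inside the balls used in the selection, so no chord through it is very short. Second, we replace \emph{every} such ball by a smaller one whose boundary passes through the common point. For these balls the two exclusions furnished by the selection can be multiplied, and the result, \eqref{eq:homogeneous} below, involves directions only. In particular, the balls need not be sorted by radius. The only loss is in the value of $A_n$.

Our second result concerns the uncentered Hardy--Littlewood maximal operator $M$ over balls and its Tauberian constants
\[
\mathcal{C}_n(\alpha)=\sup_{0<|E|<\infty}\frac{|\{M\mathbf{1}_E>\alpha\}|}{|E|}\qquad(0<\alpha<1).
\]
Hagelstein and Parissis \cite[Example~1 and Conjecture~1(b)]{HP} showed that $\mathcal{C}_n(\alpha)-1\ge c_n(1-\alpha)^\rho$ for $\alpha$ near $1$ and conjectured an upper bound of the same order. Mukherjee \cite[Theorem~B]{Mu} deduced that bound from Theorem~\ref{thm:covering}. We obtain it, with an explicit constant, from a volume argument in which no angles appear.

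\begin{maintheorem}\label{thm:solyanik}
If $0<\alpha<1$ and $(2^n+2n)(1-\alpha)^\rho<1$, then
\[
\mathcal{C}_n(\alpha)\le\frac{1}{1-(2^n+2n)(1-\alpha)^\rho}.
\]
\end{maintheorem}

For applications of Theorem~\ref{thm:covering} to other maximal operators, see \cite[Theorem~C]{Mu} and Huang \cite{Hu}.

Section~\ref{sec:covering} contains the whole proof of Theorem~\ref{thm:covering}, and Section~\ref{sec:solyanik} treats Theorem~\ref{thm:solyanik}. Neither proof relies on a cited result.

\section{The covering theorem}\label{sec:covering}

\subsection{Selection in one pass}

The following is a form of \cite[Lemma~2.1]{Mu} in which the order of the balls is arbitrary.

\begin{lemma}\label{lem:selection}
Let $B_1,\ldots,B_N$ be balls and let $k\ge1$. There are a set $I\subset\{1,\ldots,N\}$ and points $w_i\in B_i$, $i\in I$, such that $\bigcup_{i=1}^NB_i\subset\bigcup_{i\in I}kB_i$ and
\[
w_i\notin B_j,\qquad w_j\notin kB_i\qquad(i,j\in I,\ i<j).
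\]
\end{lemma}

\begin{proof}
Go through the list $B_1,\ldots,B_N$ once. At step $i$, strike out $B_i$ if the other entries of the current list cover it. If they do not, pick $w_i\in B_i$ outside all of them, put $i$ in $I$, and replace the entry $B_i$ by $kB_i$. No step decreases the union of the list, and the final list consists of the balls $kB_i$, $i\in I$. If $i<j$ belong to $I$, then $B_j$ was on the list at step $i$, and $kB_i$ was on it at step $j$.
\end{proof}

\subsection{An angular estimate for balls through the origin}

For the rest of this section, fix $0<\delta<1/2$ and put $\lambda=\sqrt{1+\delta}$.

\begin{lemma}\label{lem:shrink}
Let $B$ be a ball containing $0$, and let $w\in\lambda B\setminus\{0\}$. There is a ball $D=B(a,|a|)$ such that $w\in D\subset\lambda B$ and
\begin{equation}\label{eq:acute}
a\cdot w\ge\tfrac12\sqrt\delta\,|a|\,|w|.
\end{equation}
\end{lemma}

\begin{proof}
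The line through $0$ and $w$ meets $\lambda B$ in an open chord $(q,p)$, labeled so that $q,0,w,p$ occur in this order. The homothety with center $p$ that sends $q$ to $0$ has ratio in $(0,1)$. It therefore maps $\lambda B$ onto a ball $D\subset\lambda B$ having $(0,p)$ as a chord. Thus $w\in D$, and $D=B(a,|a|)$ for some $a\ne0$.

The cosine of the angle between $a$ and $w$ is $|p|/(2|a|)$. This is the ratio of the chord to the diameter, which the homothety preserves. Since the line meets $B$, the ratio is at least $\sqrt{\lambda^2-1}/\lambda\ge\frac12\sqrt\delta$.
\end{proof}

\begin{lemma}\label{lem:separation}
For $i=1,2$, let $w_i\in D_i=B(a_i,|a_i|)$, assume that the pair $a_i,w_i$ satisfies \eqref{eq:acute}, and let $z_i$ be the unit vector bisecting the angle between $a_i$ and $w_i$. If $w_1\notin D_2$ and $w_2\notin\lambda D_1$, then
\[
|z_1-z_2|>\sqrt\delta/13.
\]
\end{lemma}

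\begin{proof}
Suppose that $\varepsilon=|z_1-z_2|\le\sqrt\delta/13$. The angle between $a_i$ and $w_i$ is acute, so these vectors are positive multiples of $z_i-e_i$ and $z_i+e_i$, respectively, for some $e_i\perp z_i$ with $|e_i|<1$. Put
\[
P_{ij}=(z_i-e_i)\cdot(z_j+e_j),\qquad
G=\frac{P_{11}+P_{22}}2=1-\frac{|e_1|^2+|e_2|^2}2.
\]
As $|z_i\pm e_i|\ge1$, \eqref{eq:acute} gives $P_{ii}\ge\frac12\sqrt\delta$. Hence $0<G\le1$ and $G\ge6\varepsilon$. As in \cite[Lemma~2.2]{Mu}, write $P_{12}=A+X$ and $P_{21}=A-X$; here
\[
A=z_1\cdot z_2-e_1\cdot e_2\ge G-\tfrac12\varepsilon^2,\qquad
|X|=|(z_1-z_2)\cdot(e_1+e_2)|\le2\varepsilon.
\]
It follows that
\begin{equation}\label{eq:cross}
P_{12},P_{21}\ge G-3\varepsilon\ge\tfrac12G,\qquad
P_{12}P_{21}=A^2-X^2\ge G^2-5\varepsilon^2>0.
\end{equation}
In particular, $a_1\cdot w_2$ and $a_2\cdot w_1$ are positive.

After expanding the squared distances, the hypotheses $w_1\in D_1\setminus D_2$ and $w_2\in D_2\setminus\lambda D_1$ read
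\begin{align}
a_2\cdot w_1&\le\tfrac12|w_1|^2<a_1\cdot w_1,\label{eq:first}\\
a_1\cdot w_2+\tfrac\delta2|a_1|^2&\le\tfrac12|w_2|^2<a_2\cdot w_2.\label{eq:second}
\end{align}
Multiply \eqref{eq:second} by $\frac12|w_2|^2$, which lies between $a_1\cdot w_2$ and $a_2\cdot w_2$, and by the square of \eqref{eq:first}. This gives
\begin{equation}\label{eq:homogeneous}
(a_2\cdot w_1)^2\Bigl((a_1\cdot w_2)^2+\tfrac\delta4|a_1|^2|w_2|^2\Bigr)
<(a_1\cdot w_1)^2(a_2\cdot w_2)^2.
\end{equation}
Both sides are homogeneous of degree two in each of the four vectors separately. We may therefore replace $a_i$ by $z_i-e_i$ and $w_i$ by $z_i+e_i$, and we obtain
\[
(P_{12}P_{21})^2+\tfrac\delta4P_{21}^2<(P_{11}P_{22})^2\le G^4.
\]
By \eqref{eq:cross}, the left side is at least $G^4-10\varepsilon^2G^2+\frac{\delta}{16}G^2$. Thus $\varepsilon^2>\delta/160$, whereas we assumed $\varepsilon^2\le\delta/169$.
\end{proof}

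Without its $\delta$ term, \eqref{eq:homogeneous} is the two-point monotonicity inequality for the cost $-\log(u\cdot v)$ on the sphere, familiar from Oliker's work on Aleksandrov's problem \cite{Ol}.

\subsection{Proof of Theorem~\ref{thm:covering}}

\begin{proof}
Use Lemma~\ref{lem:selection} with $k=\lambda$ on the enlarged balls $\lambda B_1,\ldots,\lambda B_N$. Since $\lambda^2=1+\delta$, the resulting set $I$ satisfies \eqref{eq:covering}. The points $w_i\in\lambda B_i$ satisfy
\begin{equation}\label{eq:witnesses}
w_i\notin\lambda B_j,\qquad w_j\notin\lambda^2B_i\qquad(i,j\in I,\ i<j).
\end{equation}

To prove \eqref{eq:multiplicity} at a point $x$, take $x$ as the origin and let $J=\{i\in I:0\in B_i\}$. We may assume that $\#J\ge2$. Then, by \eqref{eq:witnesses}, each $w_i$ with $i\in J$ lies outside some ball containing $0$, so $w_i\ne0$. Lemma~\ref{lem:shrink} supplies balls $D_i=B(a_i,|a_i|)$ with $w_i\in D_i\subset\lambda B_i$ for which \eqref{eq:acute} holds. One ball lies in another exactly when the distance between the centers is at most the difference of the radii, so we also have $\lambda D_i\subset\lambda^2B_i$. Hence $w_i\notin D_j$ and $w_j\notin\lambda D_i$ for $i<j$ in $J$.

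By Lemma~\ref{lem:separation}, the bisectors $z_i\in S^{n-1}$, $i\in J$, are more than $\sqrt\delta/13$ apart. The caps $S^{n-1}\cap B(z_i,\sqrt\delta/26)$ are thus disjoint and have area at least $c_n\delta^\sigma$ each, whence $\#J\le A_n\delta^{-\sigma}$. The next proposition shows that the exponent cannot be lowered.
\end{proof}

Up to normalization, the example is that of \cite[Proposition~2.4]{Mu}, which goes back to \cite[Example~5.1]{HL}.

\begin{proposition}\label{prop:sharpness}
There is a finite family of at least $c_n\delta^{-\sigma}$ balls of equal radius, all containing $0$, such that no proper subfamily satisfies \eqref{eq:covering}.
\end{proposition}

\begin{proof}
Let $\Omega\subset S^{n-1}$ be maximal among sets whose points are at least $2\sqrt\delta$ apart. Every point of the sphere is within $2\sqrt\delta$ of $\Omega$, so $\#\Omega\ge c_n\delta^{-\sigma}$. Take the balls $B(\omega,2)$, $\omega\in\Omega$. For distinct $\omega,\omega'\in\Omega$,
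\[
|3\omega-\omega'|^2=4+3|\omega-\omega'|^2\ge4+12\delta>4(1+\delta)^2.
\]
Consequently the points of $B(\omega,2)$ close to its boundary point $3\omega$ lie in the $(1+\delta)$-dilate of no other member of the family.
\end{proof}

\section{The Solyanik estimate}\label{sec:solyanik}

\subsection{Disjoint ellipsoids}

For Theorem~\ref{thm:solyanik} it is enough to bound the multiplicity on average. Han and Lu \cite[Lemma~4.3]{HL} separate the midpoints between the centers of the balls and their auxiliary points. We use ellipsoids that have these pairs of points as foci.

\begin{lemma}\label{lem:ellipsoids}
Let $B_i=B(c_i,r_i)$, $1\le i\le N$, and let $\delta>0$. There is a set $I$ of indices such that $V=\bigcup_{i\in I}(1+2\delta)B_i$ contains all $N$ balls and
\[
\sum_{i\in I}|B_i|\le2^n\delta^{-\sigma}|V|.
\]
\end{lemma}

\begin{proof}
Number the balls so that $r_1\ge\cdots\ge r_N$, and use Lemma~\ref{lem:selection} with $k=1+2\delta$. For $i\in I$, let
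\[
K_i=\{x:|x-c_i|+|x-w_i|<(1+\delta)r_i\}\subset V.
\]
Because $|w_i-c_i|<r_i$, this ellipsoid has one semiaxis of length at least $r_i/2$ and $n-1$ of length at least $\sqrt\delta\,r_i/2$. Thus $|K_i|\ge2^{-n}\delta^\sigma|B_i|$. If $K_i$ met $K_j$ for some $i<j$, the triangle inequality through a common point would give
\[
(1+2\delta)r_i+r_j\le|w_j-c_i|+|w_i-c_j|<(1+\delta)(r_i+r_j),
\]
that is, $r_i<r_j$. So the ellipsoids are disjoint, and we sum their volumes.
\end{proof}

\subsection{Volume of a dilated union}

The next inequality is a special case of a theorem of Csik\'os \cite[Theorem~4.2]{Cs}. We recall the argument of \cite[Lemma~3.1]{Mu}.

\begin{lemma}\label{lem:dilation}
For finitely many balls $B_i=B(c_i,r_i)$ and $k\ge1$, we have $|\bigcup_ikB_i|\le k^n|\bigcup_iB_i|$.
\end{lemma}

\begin{proof}
Give each $x\in\bigcup_ikB_i$ the first index $i$ that minimizes $|x-c_i|^2-k^2r_i^2$. The minimum is negative, so $Tx=c_i+(x-c_i)/k$ lies in $B_i$. If $x$ and $y$ have indices $i$ and $j$, adding the two minimality conditions shows that $(x-y)\cdot(c_i-c_j)\ge0$. Therefore
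\[
k|Tx-Ty|=|x-y+(k-1)(c_i-c_j)|\ge|x-y|.
\]
Hence $T^{-1}$ is a $k$-Lipschitz map from a subset of $\bigcup_iB_i$ onto $\bigcup_ikB_i$, and such a map multiplies volume by at most $k^n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:solyanik}}

\begin{proof}
Let $0<|E|<\infty$, and let $F$ be a compact subset of the open set $\{M\mathbf{1}_E>\alpha\}$. Cover $F$ by finitely many balls $B_i$ with $|B_i\setminus E|<(1-\alpha)|B_i|$. Put $\delta=(1-\alpha)^\rho$, so that $(1-\alpha)\delta^{-\sigma}=\delta$, and take $I$ and $V\supset F$ from Lemma~\ref{lem:ellipsoids}. By Bernoulli's inequality and Lemmas~\ref{lem:dilation} and~\ref{lem:ellipsoids},
\[
(1-2n\delta)|V|\le\frac{|V|}{(1+2\delta)^n}\le\Bigl|\bigcup_{i\in I}B_i\Bigr|
\le|E|+(1-\alpha)\sum_{i\in I}|B_i|\le|E|+2^n\delta|V|.
\]
Thus $|F|\le|V|\le|E|/(1-(2^n+2n)\delta)$. Since $F$ and $E$ were arbitrary, the theorem follows.
\end{proof}

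\end{document}
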